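\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[theo]{Remark}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{A short proof of the deviation inequality and the C.L.T.\\ on acylindrically hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mathieu and Sisto proved that the word length of a random walk with a finite exponential moment on an acylindrically hyperbolic group is additive up to an error with exponential tail, and that it obeys a Central Limit Theorem. We give a short, self-contained proof. A maximum principle shows that the walk drifts away from every point of the hyperbolic space. A covering argument on the real line bounds the distance from any path to a word geodesic. One exponential moment estimate joins these two facts. The proof also covers acylindrically intermediate spaces and determines exactly when the limit law is degenerate.
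\end{abstract}

\section{Introduction}

Let $G$ be a countable group with identity $id$ and a left-invariant pseudo-metric $d$, and write $|g|=d(id,g)$. Given a probability measure $\mu$ on $G$, let $(Z_n)_{n\ge0}$ be the random walk started at $id$ whose increments $Z_{n-1}^{-1}Z_n$ are independent with law $\mu$. The law of $Z_n$ is denoted by $\mu^n$. The failure of the distance to be additive along the walk is measured by
\[
\Psi_{n,n'}=d(id,Z_n)+d(Z_n,Z_{n+n'})-d(id,Z_{n+n'})\ge0 .
\]
Our purpose is to give a short proof of the main theorem of \cite{MS}.

\begin{theo}[Mathieu--Sisto]\label{main}
Let $G$ be an acylindrically hyperbolic group and $d$ the word metric of a finite generating set. Assume that $\mu$ has a finite exponential moment and that its support generates $G$ as a semigroup. Then:
\begin{itemize}
\item[-] (Deviation inequality) there is $C>0$ such that $\P[\Psi_{n,n'}\ge t]\le Ce^{-t/C}$ for all $n,n'\ge0$ and $t>0$;\footnote{The display in \cite[Theorem 1.1]{MS} has the opposite sign. We prove the intended inequality, as defined in Section 3 of that paper.}
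\item[-] (Central Limit Theorem) $(|Z_n|-\E|Z_n|)/\sqrt n$ converges in law to a non-degenerate Gaussian.
\end{itemize}
\end{theo}

Theorem \ref{general} gives the version for non-elementary measures and acylindrically intermediate spaces. Beyond textbook probability and hyperbolic geometry, the only result we quote is Osin's classification of acylindrical actions, which provides two independent loxodromic elements.

\medskip
{\bf Context}

Let $X$ be a hyperbolic space on which $G$ acts acylindrically. The proof in \cite{MS} has four stages. Linear progress in $X$ is derived from non-amenability and a polynomial count of group elements. Superlinear divergence in $G$ is derived from a separation lemma and a length estimate for paths that avoid balls. These are combined by showing that sample paths satisfy three tightness conditions. Finally, the C.L.T. is deduced using the Efron--Stein inequality, Hammersley's lemma, a dyadic decomposition and, for non-degeneracy, a decoupling of the trivial increments.

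Linear progress with exponential decay has since been proved without acylindricity: by Sunderland \cite{Su} from the boundary theory of \cite{MT}, by Boulanger, Mathieu, Sert and Sisto \cite{BMSS} using Schottky sets, and by Gou\"ezel \cite{Go} using pivotal times. Central Limit Theorems for word metrics appear in \cite{GS,Ch1,CCHR}. They rest on contraction or divergence hypotheses, and some of them need fewer moments than we do. The recent comparison of word geodesics with geodesics of $X$ in \cite{DY} goes through geometric separation and a generalized Morse lemma. None of these results is used here.

\medskip
{\bf Drift and detours}

Two arguments take the place of the first three stages above.

The first concerns the mean drift $\phi_n(x)=\E[d_X(x,Z_no)-d_X(x,o)]$ away from a point $x\in X$, where $o$ is a basepoint. This function is harmonic up to an error that does not depend on $n$. So if it is nearly minimal at $x$, it is nearly minimal at three translates of $x$ lying in different directions from $o$. A point can move towards only one of three directions. Hence $\inf\phi_n\ge\frac13\E d_X(o,Z_no)-C$.

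The second concerns a path that makes a detour from a word geodesic $\gamma$. Project to a line the points of the detour and every $T$-th point of $\gamma$. If the projected points left a long gap, the detour and $\gamma$ would each cross it in one step. Acylindricity would then force these two steps to be close in $G$, unless the step of the detour is very long. So a detour makes little progress in $X$. This gives an inequality valid for all paths (Lemma \ref{detour}). Exponentiating it and summing a geometric series proves the deviation inequality.

We keep several ideas from \cite{MS}: approximation by independent blocks, the passage from uniform drift to exponential bounds, a first-exit argument, and the study of a maximal detour. Lemma \ref{acyl} is a variant of the first claim in the proof of \cite[Lemma 8.1]{MS}; see also \cite[Lemma 3.3]{Si} and \cite[Section 3]{Ch2}. Lemma \ref{three} is ordinary ping-pong. The maximum principle is a quantitative form of the classical proof that stationary measures have no atoms.

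\medskip
{\bf Organization of the paper}

Part I deduces the C.L.T. from the deviation inequality. In Part II, Section \ref{sec:drift} treats the drift and Section \ref{sec:dev} proves the deviation inequality for word metrics. Section \ref{sec:inter}, which is not needed for Theorem \ref{main}, treats other metrics. Part III assembles the statements.

\part{Using the deviation inequality}

\section{The Central Limit Theorem}

In this part $G$ and $d$ are arbitrary. Put $Q_{i,j}=d(Z_i,Z_j)$ and $Q_n=Q_{0,n}$, and write $\sd$ for the standard deviation. We assume that
\[
\|Q_1\|_2<\infty\qquad\text{and}\qquad \tau:=\sup_{n,n'}\|\Psi_{n,n'}\|_2<\infty .
\]
The sequence $\E Q_n$ is subadditive and $\E Q_n-\tau$ is superadditive. So the rate of escape $\ell=\lim\E Q_n/n$ exists, and
\begin{equation}\label{mean}
n\ell\le\E Q_n\le n\ell+\tau .
\end{equation}

\begin{theo}\label{clt}
The limit $\sigma^2=\lim\Var(Q_n)/n$ exists, and $(Q_n-\E Q_n)/\sqrt n$ converges in law to $\mathcal N(0,\sigma^2)$. By \eqref{mean}, so does $(Q_n-n\ell)/\sqrt n$.
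\end{theo}

\begin{theo}\label{var}
We have $\sigma>0$ if and only if there are $k\ge1$ and $g\in G$ with $\mu^k(g)>0$ and $|g|<k\ell$.
\end{theo}

\subsection{Independent blocks: proof of Theorem \ref{clt}}

Fix $b\ge1$, and let $S_k=\sum_{i=1}^kQ_{(i-1)b,ib}$ and $e_k=\sd(S_k-Q_{kb})$. The variable $S_{k+l}-Q_{(k+l)b}$ is the sum of $S_k-Q_{kb}$, an independent copy of $S_l-Q_{lb}$, and $\Psi_{kb,lb}$. Hence
\[
e_1=0,\qquad e_{k+l}\le\sqrt{e_k^2+e_l^2}+\tau .
\]
Let $M_r=\max_{1\le k\le2^r}e_k/\sqrt k$. Every integer in $(2^r,2^{r+1}]$ is a sum of two integers in $[1,2^r]$, so $M_{r+1}\le M_r+2^{-r/2}\tau$. Summing gives $e_k\le4\tau\sqrt k$ for all $k$.

Take $k=\lfloor n/b\rfloor$. Since $\|Q_n-Q_{kb}\|_2\le b\|Q_1\|_2$, we obtain
\begin{equation}\label{approx}
\limsup_{n\to\infty}\ \sd(Q_n-S_k)/\sqrt n\le4\tau/\sqrt b .
\end{equation}
Put $\sigma_n=\sd(Q_n)/\sqrt n$. The terms of $S_k$ are i.i.d., so $\sd(S_k)/\sqrt n\to\sigma_b$, and \eqref{approx} gives $\limsup_n|\sigma_n-\sigma_b|\le4\tau/\sqrt b$. As $b$ is arbitrary, $\sigma_n$ has a finite limit $\sigma$. The classical C.L.T. for $S_k$ and \eqref{approx} give, for real $t$,
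\[
\limsup_{n\to\infty}\Big|\E e^{it(Q_n-\E Q_n)/\sqrt n}-e^{-t^2\sigma_b^2/2}\Big|\le4\tau|t|/\sqrt b .
\]
Now let $b\to\infty$. \qed

\subsection{Positivity of the variance: proof of Theorem \ref{var}}

Suppose that $g$ and $k$ exist. Replacing $(g,k)$ by $(g^j,jk)$ with $j$ large, we may assume $|g|+2\tau+1\le k\ell$. For $1\le i\le n$ the events $A_i=\{Z_{(i-1)k}^{-1}Z_{ik}=g\}$ are independent and have probability $p=\mu^k(g)>0$. On $A_i$,
\[
Q_{nk}\le Q_{0,(i-1)k}+|g|+Q_{ik,nk}.
\]
The right side is independent of $A_i$, and by \eqref{mean} its mean is at most $\E Q_{nk}-1$. Thus $\Cov(Q_{nk},\one_{A_i})\le-p$. Summing over $i$ and applying Cauchy--Schwarz, as in the Cram\'er--Rao bound, gives $np\le\sd(Q_{nk})\sqrt{np}$. Hence $\sigma^2\ge p/k$.

If there are no such $g$ and $k$, then $Q_n-n\ell$ is non-negative with mean at most $\tau$. So $(Q_n-n\ell)/\sqrt n\to0$ in $L^1$, and $\sigma=0$. \qed

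\part{Getting the deviation inequality}

\section{Preliminaries}\label{sec:prelim}

From now on $G$ acts by isometries on a geodesic hyperbolic space $X$ with basepoint $o$. When an element $g\in G$ is used as a point of $X$, it stands for $go$. The Gromov product in $X$ is $(x,y)_z=\frac12(d_X(x,z)+d_X(y,z)-d_X(x,y))$. We fix $\delta>0$ so large that, for all points and all geodesics $[x,y]$,
\begin{align}
(x,y)_z&\ge\min\{(x,w)_z,(w,y)_z\}-\delta,\label{four}\\
d_X(z,[x,y])&\le(x,y)_z+\delta;\label{near}
\end{align}
see \cite[Chapter III.H.1]{BH}.

Two loxodromic elements $a,b$ are {\bf independent} if they have no common fixed point at infinity. We only use the following consequence: as $N\to\infty$, the four points $a^{\pm N}o,b^{\pm N}o$ go to infinity while their pairwise Gromov products at $o$ stay bounded. We call $\mu$ {\bf non-elementary} if the semigroup generated by its support contains such a pair.

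The action is {\bf acylindrical} if for each $r$ there are $R_0(r),N_0(r)>0$ such that, whenever $d_X(x,y)\ge R_0(r)$, at most $N_0(r)$ elements move both $x$ and $y$ by at most $r$. By \cite[Theorem 1.1]{Os}, a group that acts acylindrically on a hyperbolic space with unbounded orbits is virtually cyclic or contains two independent loxodromics. It is {\bf acylindrically hyperbolic} if it has an action of the second kind. So the measure in Theorem \ref{main} is non-elementary for some acylindrical action.

In \cite{MS} the semigroup is instead required to contain two loxodromics that freely generate a free group. For an acylindrical action these are independent. Otherwise the free group would fix a point at infinity, so it would contain no independent pair, and Osin's theorem would make it virtually cyclic.

\section{Uniform drift}\label{sec:drift}

This section does not use acylindricity. Define
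\[
\alpha_n=\E\,d_X(o,Z_no),\qquad \phi_n(x)=\E[d_X(x,Z_no)-d_X(x,o)],\qquad I_n=\inf_{x\in X}\phi_n(x).
\]

\begin{theo}\label{drift}
If $\mu$ is non-elementary and $\alpha_1<\infty$, there is $m_0\ge1$ such that $I_m\ge m/m_0$ for every multiple $m$ of $m_0$.
\end{theo}

Let $a,b$ be independent loxodromics in the semigroup generated by the support of $\mu$.

\begin{lm}\label{three}
There are $N\ge1$ and $K$ such that for each $x\in X$ there is $g\in\{a^{-N},b^{-N}\}$ for which $x,gx,g^2x$ have pairwise Gromov products at $o$ at most $K$.
\end{lm}

\begin{proof}
Let $K_0$ bound the pairwise Gromov products of $a^{\pm N}o,b^{\pm N}o$ for all $N$. Fix $N$ so that these points are farther than $2K_0+3\delta$ from $o$. By \eqref{four}, the four sets
\[
U(g)=\{y\in X:(y,go)_o>K_0+\delta\},\qquad g\in\{a^{\pm N},b^{\pm N}\},
\]
are disjoint. So we can choose $g\in\{a^{-N},b^{-N}\}$ with $x\notin U(g)\cup U(g^{-1})$. For $y\notin U(g^{-1})$ we have
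\[
(gy,go)_o=d_X(o,go)-(y,g^{-1}o)_o>K_0+2\delta .
\]
This applies to $y=x$, and then to $y=gx\in U(g)$. Since $(x,go)_o\le K_0+\delta$, \eqref{four} forces $(x,g^ix)_o\le K_0+2\delta$ for $i=1,2$. Finally, $(gx,g^2x)_o\le(x,gx)_o+d_X(o,go)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{drift}]
Cutting the walk at time $k$, or at time $n$, gives
\begin{equation}\label{cocycle}
\phi_{k+n}(x)=\phi_k(x)+\E\,\phi_n(Z_k^{-1}x)=\phi_n(x)+\E\,\phi_k(Z_n^{-1}x).
\end{equation}
In particular $I_{k+n}\ge I_k+I_n$, so it is enough to find $m_0$ with $I_{m_0}\ge1$.

Fix $n$ and choose $x$ with $\phi_n(x)\le I_n+1$. As $|\phi_k|\le\alpha_k$, \eqref{cocycle} yields $\E[\phi_n(Z_k^{-1}x)-I_n]\le1+2\alpha_k$. The integrand is non-negative, so
\[
\phi_n(s^{-1}x)\le I_n+\frac{1+2\alpha_k}{\mu^k(s)}\qquad\text{whenever }\mu^k(s)>0 .
\]
Apply this to $s=a^N,a^{2N},b^N,b^{2N}$. The three points $x_1,x_2,x_3$ given by Lemma \ref{three} then satisfy $\phi_n(x_i)\le I_n+C_1$, where $C_1$ does not depend on $n$.

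Let $z\in X$. By \eqref{four}, at most one of the products $(x_i,z)_o$ exceeds $K+\delta$, and none exceeds $d_X(o,z)$. Therefore
\[
\sum_{i=1}^3\big(d_X(x_i,z)-d_X(x_i,o)\big)=3d_X(o,z)-2\sum_{i=1}^3(x_i,z)_o\ge d_X(o,z)-4(K+\delta).
\]
Taking $z=Z_no$ and averaging gives $3(I_n+C_1)\ge\alpha_n-4(K+\delta)$.

It remains to see that $(\alpha_n)$ is unbounded. Given $t>0$, let $\zeta$ be the first time $j$ with $d_X(id,Z_j)>t$. Some $\mu^k$ charges an element that moves $o$ by more than $2t$. Almost surely this element occurs as $Z_{ik}^{-1}Z_{(i+1)k}$ for some $i$, so $\zeta<\infty$. For $j\le n$, on $\{\zeta=j\}$ we have $t\le d_X(id,Z_n)+d_X(Z_j,Z_n)$, and the last term is independent of that event. Thus
\[
t\,\P[\zeta\le n]\le\alpha_n+\sum_{j\le n}\P[\zeta=j]\,\alpha_{n-j}\le2\sup_k\alpha_k .
\]
Let $n\to\infty$, and then $t\to\infty$.
\end{proof}

\section{Deviation from geodesics}\label{sec:dev}

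\begin{theo}\label{dev}
Let $G$ act acylindrically on $X$, and let $d$ be the word metric of a finite generating set. If $\mu$ is non-elementary and has a finite exponential moment, then
\begin{equation}\label{expdev}
\sup_{n,n'}\E\,e^{\varepsilon\Psi_{n,n'}}<\infty\qquad\text{for some }\varepsilon>0 .
\end{equation}
\end{theo}

We assume $X$ scaled so that $d_X\le d$ on $G$.

\subsection{Overlapping steps}

A {\bf height function} is a function $h(x)=(x,v)_u$ on $X$, where $u,v\in X$. It is $1$-Lipschitz, and its values lie between $h(u)=0$ and $h(v)=d_X(u,v)$. A pair $(p,q)$ {\bf jumps over} $[s,s+R]$ if $h(p)\le s$ and $h(q)\ge s+R$. Two pairs {\bf $R$-overlap} if, for some height function, they jump over the same interval of length $R$.

\begin{lm}\label{overlap}
If $(p,q)$ and $(p',q')$ $R$-overlap and $R\ge6\delta$, there are $z_1,z_2\in X$ with $d_X(z_1,z_2)=R-6\delta$ and $(p,q)_{z_i},(p',q')_{z_i}\le2\delta$ for $i=1,2$.
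\end{lm}

\begin{proof}
For $t=s+3\delta$ and for $t=s+R-3\delta$, let $z$ be the point of $[u,v]$ at distance $t$ from $u$. Expanding the products gives $(x,u)_z-(x,v)_z=t-h(x)$ for all $x$. Hence $(p,u)_z\ge3\delta$ and $(q,v)_z\ge3\delta$. Using \eqref{four} twice,
\[
0=(u,v)_z\ge\min\{(u,p)_z,(p,q)_z,(q,v)_z\}-2\delta .
\]
So $(p,q)_z\le2\delta$, and likewise $(p',q')_z\le2\delta$.
\end{proof}

Acylindricity enters through the next lemma. It matters that $R$ does not depend on $T$.

\begin{lm}\label{acyl}
Let $R=R_0(16\delta)+14\delta$, let $T\ge1$ be an integer, and let $B=\{g:|g|\le T\}$. There is $D>0$ such that
\begin{equation}\tag{$*$}\label{star}
\begin{gathered}
\text{if $(p,q)$ and $(p',q')$ $R$-overlap, $p^{-1}q\in B$ and $d(p',q')\le T$,}\\
\text{then $d(p,p')\le D$ and $d(q,q')\le D$.}
\end{gathered}
\end{equation}
\end{lm}

\begin{proof}
We may assume $p=id$. Since $d(q,q')\le|p'|+2T$, it suffices to confine $p'$ to a finite set depending only on $T$. Choose one geodesic $[o,go]$ for each $g\in B$, and a finite $\delta$-dense subset $F$ of their union. By \eqref{near}, each point $z_i$ of Lemma \ref{overlap} is within $4\delta$ of both $F$ and $p'F$. So there are $x_1,x_2,y_1,y_2\in F$ with
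\[
d_X(x_1,x_2)\ge R_0(16\delta),\qquad d_X(x_i,p'y_i)\le8\delta\quad(i=1,2).
\]
If $p''$ satisfies the same inequalities, then $p''p'^{-1}$ moves $x_1$ and $x_2$ by at most $16\delta$. So each of the finitely many quadruples accounts for finitely many $p'$.
\end{proof}

\subsection{Detours}

In this subsection and the next, $B\subseteq G$, $R,D>0$ and the integer $T\ge1$ are any data satisfying \eqref{star}. Define the {\bf cost} of an increment by
\[
c(g)=R+\frac{R+1}{T}\,|g|+d_X(id,g)\,\one_{g\notin B}.
\]
For a sequence $w_0,\dots,w_N$ in $G$ and $i\le j$, put
\[
\Delta_{i,j}=\sum_{i<k\le j}c(w_{k-1}^{-1}w_k)-d_X(w_i,w_j).
\]

\begin{lm}\label{detour}
There is $C_2=C_2(R,D)$ such that, for every such sequence, every $d$-geodesic $\gamma$ from $w_0$ to $w_N$ and every $0\le n\le N$,
\[
d(w_n,\gamma)/T\le C_2+\max_{i\le n\le j}\Delta_{i,j}.
\]
\end{lm}

\begin{proof}
We take $C_2=3D+R(3+2D)$. If $d(w_n,\gamma)\le D$, use $\Delta_{n,n}=0$. Otherwise let $i<n<j$ be the indices nearest to $n$ for which $w_i$ and $w_j$ are within $D$ of $\gamma$. Every step $(w_{k-1},w_k)$ with $i<k\le j$ then has an end farther than $D$ from $\gamma$. Let $\Lambda$ be the total $d$-length of these steps. Choose points $v_0,\dots,v_l$ on $\gamma$, consecutive ones at most $T$ apart, with
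\[
d(v_0,w_i)\le D,\qquad d(v_l,w_j)\le D,\qquad l\le1+(\Lambda+2D)/T .
\]
Let $H=d_X(w_i,w_j)$ and $h(x)=(x,w_j)_{w_i}$. Mark on the real line the heights of the $j-i+l+2$ points $w_i,\dots,w_j,v_0,\dots,v_l$.

Let $s\in[D,H-D]$ and suppose that $[s,s+R]$ contains no mark. Both sequences start at height at most $s$ and end at height at least $s$, so each has a step that jumps over $[s,s+R]$. Let $(w_{k-1},w_k)$ be such a step. Its increment is not in $B$, since otherwise \eqref{star} would put both its ends within $D$ of $\gamma$. Moreover $s$ lies in $[h(w_{k-1}),h(w_k)]$, an interval of length at most $d_X(w_{k-1},w_k)$.

All other $s\in[D,H-D]$ are covered by intervals of length $R$, one for each mark. Comparing lengths,
\begin{align*}
H-2D&\le R(j-i+l+2)+\sum_{i<k\le j}d_X(w_{k-1},w_k)\,\one_{w_{k-1}^{-1}w_k\notin B}\\
&\le R(3+2D)+\sum_{i<k\le j}c(w_{k-1}^{-1}w_k)-\Lambda/T .
\end{align*}
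That is, $\Lambda/T\le C_2-D+\Delta_{i,j}$. Since $d(w_n,\gamma)\le D+\Lambda$, the lemma follows.
\end{proof}

\subsection{The exponential moment}

\begin{prop}\label{moment}
Suppose that $\mu$ has a finite exponential moment and that $\E\,c(Z_m)\le I_m-1$ for some $m\ge1$. Then \eqref{expdev} holds.
\end{prop}

\begin{proof}
For $x\in X$ let $\xi_x=c(Z_m)-d_X(x,Z_mo)+d_X(x,o)$. Then $\E\xi_x\le-1$, and $|\xi_x|$ is bounded by $V=c(Z_m)+d_X(id,Z_m)$, which has a finite exponential moment. Since $e^u\le1+u+u^2e^{|u|}$, for a small enough $\lambda>0$ we have
\begin{equation}\label{theta}
\theta:=\sup_{x\in X}\E\,e^{\lambda\xi_x}\le1-\lambda+\lambda^2\,\E[V^2e^{\lambda V}]<1 .
\end{equation}
Take $w_k=Z_{km}$. Given $w_0,\dots,w_j$, the difference $\Delta_{i,j+1}-\Delta_{i,j}$ has the law of $\xi_x$ with $x=w_j^{-1}w_io$. So $\E e^{\lambda\Delta_{i,j}}\le\theta^{j-i}$ by induction. If $\gamma$ is a geodesic from $w_0$ to $w_{n+n'}$, the triangle inequality gives $\Psi_{nm,n'm}\le2d(w_n,\gamma)$. By Lemma \ref{detour},
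\[
\E\exp\Big(\frac{\lambda}{2T}\Psi_{nm,n'm}\Big)\le e^{\lambda C_2}\sum_{i\le n\le j}\theta^{j-i}\le\frac{e^{\lambda C_2}}{(1-\theta)^2}.
\]
Arbitrary times reduce to multiples of $m$ by deleting fewer than $m$ increments at each end of the walk. This changes $\Psi$ by at most twice the total length of the deleted increments. That length is independent of the remaining increments and has a bounded exponential moment.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dev}]
Take $R$ from Lemma \ref{acyl}, and then $m$ with $I_m\ge R+2$ from Theorem \ref{drift}. With $B=\{g:|g|\le T\}$, dominated convergence gives $\E\,c(Z_m)\to R$ as $T\to\infty$. Fix $T$ with $\E\,c(Z_m)\le R+1$, take $D$ from Lemma \ref{acyl}, and apply Proposition \ref{moment}.
\end{proof}

\begin{rmk}\label{uniform}
The bound is locally uniform in the measure, as in \cite{MS}. For a probability measure $\mu'\le(1+\eta)\mu$, the number $\theta$ in \eqref{theta} grows by a factor of at most $(1+\eta)^m$, so it stays below $1$ for small $\eta$. The exponential moment of the deleted increments grows by a factor of at most $(1+\eta)^{2m}$.
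\end{rmk}

\section{Acylindrically intermediate spaces}\label{sec:inter}

Let $G$ act acylindrically on $X$ and isometrically on a geodesic space $(Y,d)$. Let $\pi:Y\to X$ be equivariant and coarsely Lipschitz. Fix $y_0\in Y$, set $o=\pi(y_0)$, and let $g\in G$ stand for $gy_0$ in $Y$. Points of $Y$ are viewed in $X$ through $\pi$.

Following \cite[Definition 10.1]{MS}, $Y$ is {\bf acylindrically intermediate} if there are $L\ge0$ and a function $f$ with the following property. Let $B_1,B_2$ be balls of $X$ with radii $r_1,r_2$, whose centres lie in $Go$ and are at least $L+r_1+r_2$ apart. Then, for every $t\ge0$, the points of $\pi^{-1}(B_1)$ within $d$-distance $t$ of $\pi^{-1}(B_2)$ form a set of $d$-diameter at most $f(t)$.

\begin{theo}\label{devY}
If $Y$ is acylindrically intermediate and $\mu$ is non-elementary with a finite exponential moment for $d$, then \eqref{expdev} holds for $d$.
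\end{theo}

\begin{proof}
Scale $X$ so that $d_X\le d+1$ on $Y$, and read \eqref{star} with $p,q\in G$ and $p',q'\in Y$. The proof of Lemma \ref{detour} is unchanged, except that $[D,H-D]$ becomes $[D+1,H-D-1]$ and $C_2$ increases by $2$. So Proposition \ref{moment} still holds, and we only have to supply its data. For a multiple $m$ of $m_0$, let $B$ be the set of products of $m$ elements $g$ with $|g|\le\sqrt m$, and put
\[
T=m,\qquad r=\sqrt m+1+\delta(3+\log_2m),\qquad R=L+6\delta+6r,\qquad D=f(m^2)+2m^2 .
\]

Let $(p,q)$ and $(p',q')$ be as in \eqref{star}. Join each pair by a chain of $m$ steps of $d$-length at most $\sqrt m$, the first chain lying in $Gy_0$. Take $z_1,z_2$ from Lemma \ref{overlap}. By \eqref{four} and repeated bisection, each chain has a step $(y,y')$ with $(y,y')_{z_i}\le2\delta+\delta\lceil\log_2m\rceil$. For this step, $d_X(z_i,y)\le(y,y')_{z_i}+d_X(y,y')\le r$. We thus find points $u_1,u_2$ of the first chain and $u_1',u_2'$ of the second with
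\[
d_X(u_i,u_i')\le2r,\qquad d_X(u_1,u_2)\ge R-6\delta-2r=L+4r .
\]
Both chains have $d$-diameter at most $m^2$. The definition, applied to the balls of radius $2r$ about $\pi(u_1)$ and $\pi(u_2)$, gives $d(u_1,u_1')\le f(m^2)$. This proves \eqref{star}.

Finally, by Cauchy--Schwarz and the exponential moment,
\[
\E\,c(Z_m)\le R+(R+1)\,\E Q_1+(m\|Q_1\|_2+1)\big(m\,\P[Q_1>\sqrt m]\big)^{1/2}=O(\sqrt m).
\]
Since $I_m\ge m/m_0$, Proposition \ref{moment} applies for large $m$.
\end{proof}

\part{Conclusions}

\section{The general statement}

\begin{theo}\label{general}
Let the finitely generated group $G$ act acylindrically on a geodesic hyperbolic space. Let $d$ be the word metric of a finite generating set, or the pseudo-metric induced by an acylindrically intermediate space. Let $\mu$ be non-elementary with a finite exponential moment for $d$; an exponential moment for a word metric suffices. Then:
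\begin{enumerate}
\item There is $C>0$ such that $\P[\Psi_{n,n'}\ge t]\le Ce^{-t/C}$ for all $n,n'\ge0$ and $t>0$.
\item The limits $\ell=\lim\E|Z_n|/n$ and $\sigma^2=\lim\Var(|Z_n|)/n$ exist, and $\ell>0$.
\item Both $(|Z_n|-\E|Z_n|)/\sqrt n$ and $(|Z_n|-n\ell)/\sqrt n$ converge in law to $\mathcal N(0,\sigma^2)$.
\item We have $\sigma>0$ if and only if $|g|<k\ell$ for some $k\ge1$ and some $g$ with $\mu^k(g)>0$. In particular, $\sigma>0$ if the semigroup generated by the support of $\mu$ contains $id$.
\end{enumerate}
\end{theo}

\begin{proof}
Item 1 follows from Theorem \ref{dev} or Theorem \ref{devY} by Markov's inequality. So Part I applies. Since $\E|Z_m|+1\ge\phi_m(o)\ge I_m$, Theorem \ref{drift} gives $\ell>0$. The remaining claims are Theorems \ref{clt} and \ref{var}.
\end{proof}

In Theorem \ref{main} the semigroup is all of $G$, so it contains $id$ and, by Section \ref{sec:prelim}, two independent loxodromics. That theorem is therefore a special case of Theorem \ref{general}.

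\begin{rmk}
The condition in item 4 cannot be dropped. For $\mu=\frac12(\delta_a+\delta_b)$ on the free group with basis $a,b$, we have $|Z_n|=n$. So the assertion $\sigma>0$ in \cite[Theorem 13.4]{MS} should be read with the hypothesis used in Section 4 of that paper, that $\mu^k(id)>0$ for some $k\ge1$.
\end{rmk}

\begin{thebibliography}{BMSS}

\bibitem[BH]{BH} M.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[BMSS]{BMSS} A.~Boulanger, P.~Mathieu, C.~Sert and A.~Sisto, \emph{Large deviations for random walks on Gromov-hyperbolic spaces}, arXiv:2008.02709.

\bibitem[CCHR]{CCHR} K.~Chawla, I.~Choi, V.~He and K.~Rafi, \emph{Random walks on groups and superlinear-divergent geodesics}, arXiv:2310.18506.

\bibitem[Ch1]{Ch1} I.~Choi, \emph{Random walks and contracting elements I: Deviation inequality and limit laws}, arXiv:2207.06597.

\bibitem[Ch2]{Ch2} I.~Choi, \emph{Acylindrically hyperbolic groups and counting problems}, arXiv:2504.20985.

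\bibitem[DY]{DY} L.~Ding and W.~Yang, \emph{Sublinear projection tracking in acylindrically hyperbolic groups}, arXiv:2607.25555.

\bibitem[Go]{Go} S.~Gou\"ezel, \emph{Exponential bounds for random walks on hyperbolic spaces without moment conditions}, arXiv:2102.01408.

\bibitem[GS]{GS} A.~Goldsborough and A.~Sisto, \emph{Markov chains on hyperbolic-like groups and quasi-isometries}, arXiv:2111.09837.

\bibitem[MS]{MS} P.~Mathieu and A.~Sisto, \emph{Deviation inequalities for random walks}, Duke Math. J. 169 (2020), 961--1036. Statements are cited from arXiv:1411.7865.

\bibitem[MT]{MT} J.~Maher and G.~Tiozzo, \emph{Random walks on weakly hyperbolic groups}, arXiv:1410.4173.

\bibitem[Os]{Os} D.~Osin, \emph{Acylindrically hyperbolic groups}, Trans. Amer. Math. Soc. 368 (2016), 851--888.

\bibitem[Si]{Si} A.~Sisto, \emph{Quasi-convexity of hyperbolically embedded subgroups}, Math. Z. 283 (2016), 649--658.

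\bibitem[Su]{Su} M.~Sunderland, \emph{Linear progress with exponential decay in weakly hyperbolic groups}, arXiv:1710.05107.

\end{thebibliography}

\end{document}
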